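# A general bound on the neutralino mass from decays to a photon and a light gravitino at the CERN LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal supersymmetric model with a light gravitino when the lightest neutralino decays almost always into a photon and a gravitino. We show that any photonic branching fraction above that of a pure bino forces the wino mass to lie within a calculable distance of the neutralino mass. We then derive a minimum for the inclusive chargino and neutralino cross section, valid for arbitrary mixing and phases, and the exact minimum of the missing-energy acceptance over all production mechanisms and cascades. Applied to a published ATLAS search, with a stated assumption about its efficiency, these results extend the excluded neutralino masses to 1.30 TeV for a branching fraction of 100%, and to 1.27 TeV for 99%. No relation among the gaugino and higgsino masses is assumed.

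## 1. Introduction

If supersymmetry is broken at a low scale, the gravitino $\tilde G$ is very light, and its goldstino couplings allow superpartners to decay inside a detector [1]. When the next-to-lightest superpartner (NLSP) is a neutralino, the decay $\tilde N_1\to\gamma\tilde G$ can supply every event with two hard photons and missing transverse energy $E_T^{\rm miss}$. One can then search for all superpartners at once.

Ambrosanio, Kane, Kribs, Martin and Mrenna [2] developed this strategy for a branching fraction $B\equiv{\rm BR}(\tilde N_1\to\gamma\tilde G)$ near 100%. They found that 100 pb$^{-1}$ of Tevatron data could exclude $m_{\tilde N_1}<70$ GeV and $m_{\tilde C_1}<125$ GeV, given gaugino mass unification. Without unification they obtained only $m_{\tilde C_1}>100$ GeV for $m_{\tilde N_1}>50$ GeV, and no bound on the neutralino mass. Their minimum cross section came from a scan, and the insensitivity of the efficiency to the spectrum was argued but not proved.

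The LHC limits are much stronger, but they refer to particular spectra. In a wino–bino model, the ATLAS diphoton search excludes winos below 1060 GeV for every bino mass, and up to 1.3 TeV at the most favorable point [3]. CMS reaches about 1.2 TeV in related models [4]. A recent ATLAS search excludes neutralinos up to 1.2 TeV in a nearly degenerate bino–higgsino model with adjustable branching fractions [5]. Wider classes of spectra have been simulated in [6]. The latest global fit, with all sfermions decoupled, excludes neutralinos up to about 1 TeV, depending on their composition [7].

Our purpose is to obtain a stronger bound on the neutralino mass that holds throughout the parameter space. The key is that $B$ cannot be chosen independently of the spectrum. We work in the $R$-parity conserving Minimal Supersymmetric Standard Model (MSSM), with the following assumptions:

- The neutralino $\tilde N_1$ is the NLSP, it decays promptly, and all decay chains pass through it. This is also assumed in [2,5].
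- The chargino and neutralino mass matrices have their tree-level form, with arbitrary $\tan\beta$ and arbitrary complex $M_1$, $M_2$ and $\mu$.
- Squark exchange is negligible in chargino and neutralino production, as in [3,5,7]. The sleptons, third-generation squarks, gluino and Higgs sector are unrestricted.

The three inequalities (6), (16) and (21) are derived analytically. The mass limits in Table 1 also use a published search and an assumption about its efficiency. We have performed no simulation.

In section 2 we show that a large $B$ requires a light wino. In section 3 we bound the production rate and the acceptance, obtain the mass limits, and return to gaugino mass unification. Section 4 summarizes the results and their limitations.

## 2. Photonic decays and the wino mass

We use the conventions of [8], write $m\equiv m_{\tilde N_1}$, and abbreviate sines and cosines as $s_W,c_W,s_\beta,c_\beta$. For numbers we take $s_W^2=0.23$ and $m_W=c_Wm_Z=80$ GeV. The mass matrices are

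$$
{\cal M}=\begin{pmatrix}M_1&0&-c_\beta s_Wm_Z&s_\beta s_Wm_Z\\0&M_2&c_\beta m_W&-s_\beta m_W\\-c_\beta s_Wm_Z&c_\beta m_W&0&-\mu\\ s_\beta s_Wm_Z&-s_\beta m_W&-\mu&0\end{pmatrix},\quad
X=\begin{pmatrix}M_2&\sqrt2s_\beta m_W\\ \sqrt2c_\beta m_W&\mu\end{pmatrix}. \tag{1}
$$

The vector $\psi_j=N^*_{1j}$ satisfies ${\cal M}\psi=m\psi^*$. Its photino, zino and Goldstone-higgsino components are

$$
x_\gamma=c_W\psi_1+s_W\psi_2,\qquad x_Z=c_W\psi_2-s_W\psi_1,\qquad x_H=c_\beta\psi_3-s_\beta\psi_4 .
$$

For $m>m_Z$, the two-body widths of [2] give

$$
\frac{\Gamma(\tilde N_1\to Z\tilde G)}{\Gamma(\tilde N_1\to\gamma\tilde G)}=\zeta\,\frac{|x_Z|^2+\frac12|x_H|^2}{|x_\gamma|^2},\qquad \zeta=\Big(1-\frac{m_Z^2}{m^2}\Big)^4 . \tag{2}
$$

Other decay modes can only lower $B$. Therefore

$$
|x_Z|^2+\tfrac12|x_H|^2\le\rho^2|x_\gamma|^2,\qquad \rho^2\equiv\frac{1-B}{\zeta B}. \tag{3}
$$

A pure bino has the familiar branching fraction [9]

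$$
B_0=\frac{c_W^2}{c_W^2+\zeta s_W^2},
$$

which tends to 0.77 at large $m$. Suppose that $B>B_0$, which is equivalent to $\rho<s_W/c_W$. The wino component $\psi_2=s_Wx_\gamma+c_Wx_Z$ then cannot vanish, since

$$
|\psi_2|\ge s_W|x_\gamma|-c_W|x_Z|\ge(s_W-c_W\rho)|x_\gamma|>0 .
$$

The second row of the eigenvalue equation contains $x_H$, the same higgsino combination that appears in (2):

$$
M_2\psi_2+m_Wx_H=m\psi_2^*\quad\Longrightarrow\quad \big||M_2|-m\big|\,|\psi_2|\le m_W|x_H| . \tag{4}
$$

Define $\omega^2=2\rho^2/(s_W^2-c_W^2\rho^2)$. The Cauchy–Schwarz inequality and (3) give

$$
|x_H|+\omega c_W|x_Z|\le\sqrt{2+\omega^2c_W^2}\;\rho|x_\gamma|=\omega s_W|x_\gamma| , \tag{5}
$$

so that $|x_H|\le\omega|\psi_2|$. Inserting this into (4), we find

$$
\boxed{\ \big||M_2|-m\big|\le\delta\equiv\omega m_W=\sqrt2\,m_Z\sqrt{\frac{B_0(1-B)}{B-B_0}}\ } \tag{6}
$$

for all $M_1$, $\mu$, $\tan\beta$ and phases.

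The first row is $M_1\psi_1-s_Wm_Zx_H=m\psi_1^*$, with $\psi_1=c_Wx_\gamma-s_Wx_Z$. The same steps apply with $\omega$ replaced by $\sqrt2\rho/(c_W^2-s_W^2\rho^2)^{1/2}$, which is at most $\omega\tan\theta_W$. Hence

$$
\big||M_1|-m\big|\le\delta\tan^2\theta_W . \tag{7}
$$

It is well known that the photino is a mass eigenstate when $M_1=M_2$. Equations (6) and (7) are a quantitative converse. For $B\ge0.99$ they give $\delta\le40$ GeV at $m=200$ GeV, and $\delta\le25$ GeV above 1 TeV. The threshold $B_0$ cannot be lowered, because a pure bino attains it with everything else decoupled.

## 3. The inclusive signal at the LHC

### A. Minimum production rate

A small $|M_2|$ does not immediately guarantee a wino-sized cross section. Mixing spreads the wino over several states, and its amplitudes interfere with those of the higgsino. We control both effects with sum rules.

Let $\sigma_W(M)$ be the cross section for pure winos of mass $M$. We treat separately three channels: $W$ exchange, and $\gamma/Z$ exchange from left-handed up-type and down-type quarks. We neglect $m_Z^2/\hat s$ in the propagators, which is about $10^{-3}$ near our limit. Right-handed quarks then do not produce pure winos. Their contribution to the general rate is positive, as is that of neutralino pairs, and we discard both.

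Fermions of masses $m_i,m_j$ with chiral couplings $O^L,O^R$ are produced above threshold at a rate proportional to

$$
\tfrac14|O^L+O^R|^2F(m_i,m_j)+\tfrac14|O^L-O^R|^2F(m_i,-m_j),
$$

where

$$
F(m_i,\lambda)=\Big(1-\frac{(m_i-\lambda)^2}{\hat s}\Big)^{3/2}\Big(1-\frac{(m_i+\lambda)^2}{\hat s}\Big)^{1/2}\Big(1+\frac{(m_i+\lambda)^2}{2\hat s}\Big). \tag{8}
$$

We normalize $O^L=O^R=1$ for a pure wino. For a fixed chargino $\tilde C_i$, give each partner $j$ the two signed masses $\lambda=\pm m_j$, with weights $\frac14|O^L\pm O^R|^2$. Let $\langle\cdot\rangle_i$ denote the weighted sum, and put $D=\lambda-m_i$. The rate for producing $\tilde C_i$ is then $\langle\sigma(m_i,\lambda)\rangle_i$, where $\sigma(M,M)=\sigma_W(M)$.

The wino fraction of $\tilde C_i$ is $p_i=\frac12(|U_{i1}|^2+|V_{i1}|^2)$. Unitarity and the (1,1) entries of $X^\dagger X$ and $XX^\dagger$ imply

$$
p_1+p_2=1,\qquad p_1m_1^2+p_2m_2^2=|M_2|^2+m_W^2 , \tag{9}
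$$

where $m_1\le m_2$ are the chargino masses. We will show that in each channel

$$
\langle1\rangle_i=p_i+k^2(1-p_i),\qquad |\langle D\rangle_i|\le\tfrac12m_W\sqrt{\min(p_i,1-p_i)},\qquad \langle D^2\rangle_i\le\tfrac23m_W^2 . \tag{10}
$$

Here $k$ is the ratio of the higgsino and wino couplings. It is $1/\sqrt2$ for $W$ exchange, and $\frac12\pm\frac16\tan^2\theta_W=0.55,\ 0.45$ for up-type and down-type quarks. Thus $k^2\ge1/5$ in all cases.

Consider $W$ exchange first. Put $v_a=V^*_{ia}$ and $u_a=U^*_{ia}$, so that $Xv=m_iu^*$ and $X^Tu=m_iv^*$. The couplings [8] are $O^L=(N\xi_L)_j$ and $O^R=(N\xi_R)_j^*$, with

$$
\xi_L=(0,\,v_1,\,0,\,-v_2/\sqrt2),\qquad \xi_R=(0,\,u_1,\,u_2/\sqrt2,\,0).
$$

The weights are the squared overlaps of $(\xi_L,\xi_R^*)/\sqrt2$ with the eigenvectors of the Hermitian matrix $\left(\begin{smallmatrix}0&{\cal M}^\dagger\\{\cal M}&0\end{smallmatrix}\right)$, whose eigenvalues are $\pm m_j$. Direct multiplication shows that $M_1$, $M_2$ and $\mu$ cancel from

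$$
\begin{aligned}
r_L&\equiv{\cal M}\xi_L-m_i\xi_R^*=-s_\beta\big(s_Wm_Zv_2/\sqrt2,\ m_Wv_2/\sqrt2,\ 0,\ m_Wv_1\big),\\
r_R&\equiv{\cal M}\xi_R-m_i\xi_L^*=-c_\beta\big(s_Wm_Zu_2/\sqrt2,\ m_Wu_2/\sqrt2,\ -m_Wu_1,\ 0\big).
\end{aligned} \tag{11}
$$

The three moments are therefore

$$
\begin{aligned}
\langle1\rangle_i&=\tfrac12(|\xi_L|^2+|\xi_R|^2)=\tfrac12(1+p_i),\\
\langle D\rangle_i&=\tfrac12{\rm Re}(\xi_R^Tr_L+\xi_L^Tr_R)=-\frac{m_W}{2\sqrt2}{\rm Re}(s_\beta u_1v_2+c_\beta v_1u_2),\\
\langle D^2\rangle_i&=\tfrac12(|r_L|^2+|r_R|^2)\le\tfrac12m_W^2 .
\end{aligned}
$$

The last line uses $m_Z^2<2m_W^2$. Since $|u_1v_2|^2+|v_1u_2|^2\le2\min(p_i,1-p_i)$, all of (10) follows.

For the neutral current, let $H=\left(\begin{smallmatrix}0&X^\dagger\\X&0\end{smallmatrix}\right)$ and $e=(v,u^*)/\sqrt2$, so that $He=m_ie$. Let $P$ project onto the wino components. The weights are the squared overlaps of $[k+(1-k)P]e$ with the eigenvectors of $H$, which gives the stated $\langle1\rangle_i$. The part of $H$ that connects winos to higgsinos has norm at most $\sqrt2m_W$. Using $(H-m_i)e=0$, we obtain

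$$
\begin{aligned}
|\langle D\rangle_i|&=(1-k)^2\,|e^\dagger PH(1-P)e|\le\sqrt2(1-k)^2m_W\sqrt{p_i(1-p_i)},\\
\langle D^2\rangle_i&=(1-k)^2\,|[H,P]e|^2\le2(1-k)^2m_W^2 .
\end{aligned}
$$

With $(1-k)^2<0.31$, this establishes (10).

To turn the moments into a rate, we assume one property of the parton distributions: the quark–antiquark luminosity ${\cal L}$ is a decreasing convex function of $\sqrt{\hat s}$ in the relevant range. Substituting $\sqrt{\hat s}=My$ gives $\sigma_W(M)\propto\int(dy/y)\,{\cal L}(My)F$, where $F$ depends only on $y$. Thus $\sigma_W$ is also decreasing and convex, and it lies above its tangent at any mass $\bar M$:

$$
\frac{\sigma_W(M)}{\sigma_W(\bar M)}\ge\tau(M)\equiv1-n\,\frac{M-\bar M}{\bar M},\qquad n=-\frac{d\ln\sigma_W}{d\ln M}\Big|_{\bar M}. \tag{12}
$$

Choose any $\bar M\ge(|M_2|^2+m_W^2)^{1/2}$. By (9), we have $m\le m_1\le\bar M$, $\tau(m_1)\ge1$ and $\sum_ip_i\tau(m_i)\ge1$.

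Every partner has $|\lambda|\ge m$, and we claim that

$$
\frac{\sigma(m_i,\lambda)}{\sigma_W(\bar M)}\ge\tau\Big(m_i+\frac D2\Big)-\frac38(1+n)\frac{D^2}{m^2}. \tag{13}
$$

For $\lambda\ge m$, the mean mass $M=m_i+D/2$ is at least $m$, and $\hat s\ge4M^2$. Equation (8) then gives $F(m_i,\lambda)\ge(1-3D^2/8m^2)F(M,M)$. If $\tau(M)>0$, (13) follows from (12) and $\tau(M)\le1+n$. Otherwise it is trivial.

For $\lambda\le-m$, put $z=|D|/2m\ge1$. Then $m_i+D/2\ge m(1-z)$, so $\tau\le(1+n)z\le(1+n)z^2$. The right side of (13) is therefore not positive, and the claim holds in this case too.

We now sum (13) over partners. We keep the whole rate of $\tilde C_1$ and the fraction $p_2/\langle1\rangle_2\le1$ of the rate of $\tilde C_2$. The terms without $D$ give

$$
(p_1+k^2p_2)\,\tau(m_1)+p_2\,\tau(m_2)\ge1+k^2p_2 . \tag{14}
$$

Both first moments in (10) are at most $\frac12m_W\sqrt{p_2}$ in magnitude. Hence

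$$
\frac{\sigma}{\sigma_W(\bar M)}\ge1+k^2p_2-\frac{n\,m_W}{2\bar M}\sqrt{p_2}-\frac{(1+n)m_W^2}{2m^2}. \tag{15}
$$

Minimizing over $p_2$ and using $k^2\ge1/5$, we arrive at

$$
\boxed{\ \sigma\ge\kappa\,\sigma_W(\bar M),\qquad \kappa=1-\frac{5n^2m_W^2}{16\bar M^2}-\frac{(1+n)m_W^2}{2m^2}\ } \tag{16}
$$

The channels may be added if $n$ is taken to be the largest of their slopes.

Mixing can therefore reduce the inclusive rate below the pure wino value only at second order in $m_W$. The bound holds for any $B$. It remains true if we count only pairs with mean mass below $\bar M(1+1/n)$, since heavier pairs contribute nothing positive to (13). Combined with (6), it implies that for $B>B_0$ the neutralino mass alone fixes a minimum diphoton rate:

$$
\sigma(\gamma\gamma\tilde G\tilde G+\text{anything})\ge B^2\kappa\,\sigma_W(\bar M),\qquad \bar M=\sqrt{(m+\delta)^2+m_W^2}. \tag{17}
$$

### B. Minimum acceptance

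We next ask whether an unfavorable spectrum could hide these events below the energy thresholds. The answer holds for every production mechanism and every cascade.

Summed over photon helicities, the decay of a Majorana neutralino is isotropic whatever its polarization [10]. We may thus fix the two neutralino momenta and the rest of the event, including neutrinos. The two decay directions are still independent and uniform. Boost-independent properties of such decays have been used before to measure masses [11]. Here we use them to bound a probability.

Measure momenta in units of $m/2$, and let $\hat e$ be a transverse unit vector. A projection of a uniform point on a sphere is uniformly distributed. The component of each gravitino momentum along $\hat e$ is therefore

$$
\sinh\chi_i+U_i\cosh\chi_i,\qquad \sinh\chi_i=\tfrac12\vec p_{\tilde N_i}\cdot\hat e, \tag{18}
$$

with independent $U_i$ uniform on $[-1,1]$. The photon has the same form with $U_i\to-U_i$. The missing momentum along $\hat e$ is $w+a_1U_1+a_2U_2$, where $a_i=\cosh\chi_i\ge1$ and $w$ is fixed.

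We pass from projections to magnitudes with the standard Radon inversion kernel for a disk of radius $r$:

$$
K(t)=1\quad(|t|\le r),\qquad K(t)=1-\frac{|t|}{\sqrt{t^2-r^2}}\quad(|t|>r).
$$

The average of $K(\vec q\cdot\hat e)$ over the azimuth $\phi$ of $\hat e$ is 1 for $q<r$. It vanishes for $q>r$, because

$$
\frac2\pi\int_0^{\arccos(r/q)}\frac{q\cos\phi\,d\phi}{\sqrt{q^2\cos^2\phi-r^2}}=1 .
$$

Since $K$ is integrable and the projections have bounded densities, the azimuthal average commutes with the decay average $\mathbb E$. It suffices to bound $\mathbb EK$ for each $\hat e$.

Let $J$ be the even function with $J''=K$ and $J(0)=0$, and write $J(t)=\Phi(t^2)$. For $t>0$,

$$
J'(t)=t-\sqrt{\max(t^2-r^2,0)} .
$$

Because $J'(t)/t$ does not increase, $\Phi$ is concave. Integrating over $U_1$ and $U_2$ gives

$$
\mathbb EK=\frac{\Phi(y_1)+\Phi(y_4)-\Phi(y_2)-\Phi(y_3)}{4a_1a_2}, \tag{19}
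$$

where $y_{1,4}=(|w|\pm(a_1+a_2))^2$ and $y_{2,3}=(|w|\pm|a_1-a_2|)^2$. These satisfy

$$
y_1\ge\max(y_2,4),\qquad y_2\ge y_3,\qquad y_1+y_4=y_2+y_3+8a_1a_2 .
$$

The function $\Psi(y)=\Phi(y)-y\Phi(4)/4$ is concave and vanishes at $y=0$ and $y=4$. The inequality $\mathbb EK\le\Phi(4)/2$ is equivalent to

$$
\Psi(y_1)+\Psi(y_4)\le\Psi(y_2)+\Psi(y_3). \tag{20}
$$

If $y_4<4$, replace $(y_1,y_4)$ by $(y_1+y_4-4,\,4)$. By concavity this cannot decrease the left side. It preserves the sum, and it preserves $y_1\ge\max(y_2,4)$ because $8a_1a_2\ge8$. We may therefore assume $y_1,y_4\ge4$.

Now $f=\min(\Psi,0)$ is concave and non-increasing, and it equals $\Psi$ for $y\ge4$. For any such function, the conditions $y_1\ge y_2\ge y_3$ and $y_1+y_4\ge y_2+y_3$ imply $f(y_1)+f(y_4)\le f(y_2)+f(y_3)$. This is the weak majorization inequality [12]. Since $f\le\Psi$, (20) follows.

For a threshold $E_0=xm$ with $x<1$, we have $r=2x$. Evaluating $\Phi(4)/2=J(2)/2$, we obtain

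$$
\boxed{\ {\rm Prob}(E_T^{\rm miss}>xm)\ge\sqrt{1-x^2}-x^2\,{\rm arccosh}(1/x)\ } \tag{21}
$$

Equality holds when the neutralinos have no transverse momentum and there are no neutrinos, since then $a_1=a_2=1$ and $w=0$. The bound is therefore the best possible.

For a single photon, (18) and $J'(t)\le r^2/t$ give

$$
\mathbb EK=\frac{J'(e^\chi)+J'(e^{-\chi})}{2\cosh\chi}\le r^2,\qquad\text{so}\qquad {\rm Prob}(E_T^\gamma<E_0)\le\frac{4E_0^2}{m^2}. \tag{22}
$$

Equations (21) and (22) prove, for the energy cuts, the expectation of [2] that small mass splittings cannot destroy the signal. At $m=1.3$ TeV, at least 86% of diphoton events have $E_T^{\rm miss}>250$ GeV and both photons above 75 GeV, the thresholds of [3]. At least 77% have $E_T^{\rm miss}>400$ GeV and one photon above 145 GeV, the thresholds of [5]. These bounds do not cover isolation, angular cuts or cuts on jets.

### C. Mass limits

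The signal model of [5] has bino–higgsino states at $m$, $m+10$ GeV and $m+11$ GeV, with all chains ending in $\tilde N_1$. Its strongest exclusion is $m=1200$ GeV, which we take to refer to $B=1$. The cross section excluded there is at most that of a higgsino doublet, $\sigma_H$, at the smallest mean pair mass of 1205 GeV.

The ratio $\sigma_H/\sigma_W$ follows from the gauge charges. It is $\frac12$ for $W$ exchange. For the neutral current, including neutralino pairs and both chiralities of a quark of charge $Q$, it is

$$
\tfrac12+\big(\tfrac1{18}+2Q^2\big)\tan^4\theta_W\le0.59 .
$$

At 13 TeV, the standard wino cross sections [13] are approximately 0.61 fb at 1.2 TeV and 0.36 fb at 1.3 TeV, with two thirds from $W$ exchange. It follows that $\sigma_W\simeq1.9\,\sigma_H$, and that $\sigma_W\propto M^{-7}$ is a slightly conservative interpolation. Allowing $n$ as large as 8 in the individual channels gives $\kappa\simeq0.90$.

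We now make the usual assumption of simplified-model reinterpretations [14]. We suppose that the search is as efficient for our diphoton events as for its own model at $m=1.2$ TeV, so that the same cross section is excluded for $m$ between about 1.15 and 1.3 TeV.

This assumption is not proved, but the preceding results support it. Both signals are Drell–Yan pairs followed by the same two isotropic decays. The pairs counted in (16) have mean masses within about 15% of $\bar M$, so both spectra are compressed. The losses to the photon energy and $E_T^{\rm miss}$ thresholds are limited by (21) and (22).

Counting only diphoton events, (17) then excludes

$$
\bar M<1205\ {\rm GeV}\times\big(1.9\,\kappa B^2\big)^{1/7}. \tag{23}
$$

With $B_0=0.774$ in (6), this gives the limits in Table 1.

| $B$ | $\delta$ (GeV) | Limit on $\bar M$ (GeV) | Limit on $m_{\tilde N_1}$ (TeV) |
|---|---|---|---|
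| 1.00 | 0 | 1301 | **1.30** |
| 0.99 | 24 | 1297 | **1.27** |
| 0.95 | 61 | 1282 | **1.22** |
| 0.90 | 101 | 1262 | **1.16** |

*Table 1. Upper edge of the excluded range of neutralino masses, for arbitrary $M_1$, $M_2$, $\mu$ and $\tan\beta$. The entries inherit the 95% confidence level and the rounding of the limit in [5].*

Since $\tilde N_1$ is the NLSP, the same bounds apply to the charginos. They depend only weakly on the efficiency assumption. A 20% loss would lower them by about 40 GeV, and a 40% loss would be needed to bring the $B=1$ entry back to 1.2 TeV.

Below the edge, the guaranteed rate grows quickly, by more than a factor of three at $\bar M=1060$ GeV. For still lighter neutralinos, down to about 200 GeV when $B\ge0.99$, eq. (6) places the winos in the mass range already excluded in [3]. We rely on that exclusion there.

The wino–bino model of [3] offers a second route. Let $M_d$ be the mass it excludes when the wino and bino are nearly degenerate. That model has branching fraction $B_0$, so the same reasoning excludes

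$$
\bar M<M_d\,\big(\kappa B^2/B_0^2\big)^{1/7},
$$

which is $1.06\,M_d$ at $B=1$. This would be about 1.38 TeV if the 1.3 TeV quoted in [3] is attained at degeneracy. We have not used that rounded figure in Table 1.

### D. Comments on gaugino mass unification

The strongest bounds of [2] assumed $|M_2|\simeq2|M_1|$. With this relation, (6) and (7) require

$$
2(m-\delta\tan^2\theta_W)\le m+\delta,\qquad\text{or}\qquad m\le1.6\,\delta .
$$

For $B\ge0.99$ and $m\ge145$ GeV, we have $B_0\le0.962$ and $\delta\le76$ GeV, which is a contradiction. Hence $m<145$ GeV.

The chargino must then be light as well. The gaugino–higgsino block of ${\cal M}$ has norm $m_Z$, so $\min(|M_1|,|\mu|)\le m+m_Z$. Equation (9) and its higgsino counterpart give $m_{\tilde C_1}^2\le\min(|M_2|,|\mu|)^2+m_W^2$, so $m_{\tilde C_1}<480$ GeV.

The unified scenario with $B\ge0.99$ therefore cannot escape the LHC by becoming heavy. All of it lies well below the masses that [3,7] exclude for heavy sleptons.

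## 4. Concluding Remarks

We have shown that a photonic branching fraction above the bino value ties the wino to the neutralino, that mixing reduces the resulting production rate only at second order in $m_W$, and that no cascade can lower the missing-energy acceptance below (21). Together with the ATLAS result, this moves the neutralino mass limit at $B=1$ from 1.2 TeV for one spectrum to 1.3 TeV for all values of $M_1$, $M_2$, $\mu$ and $\tan\beta$. The corresponding figure in [2] was 70 GeV, and it required unification.

The numerical limit is a reinterpretation, and the efficiency assumed in section 3C should be checked with a detector simulation. Our argument does not cover destructive squark exchange. Nor does it cover direct decays of the other gauginos into gravitinos, which can matter when their splitting from $\tilde N_1$ is very small.

Finally, (6) and (7) show that a heavy neutralino has $B\simeq1$ only in the narrow region $|M_1|\simeq|M_2|$. For $B\le B_0$, which includes a light bino with a closed $Z$ channel, the neutralino need not be accompanied by any other light state, and no general bound on its mass follows. The minimum rate (16) and the minimum acceptance (21) remain valid there, and they can be applied to any future inclusive diphoton search.

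## References

[1] P. Fayet, Phys. Lett. B 70 (1977) 461.

[2] S. Ambrosanio, G. L. Kane, G. D. Kribs, S. P. Martin, S. Mrenna, Phys. Rev. D 54 (1996) 5395, hep-ph/9605398.

[3] ATLAS Collaboration, Phys. Rev. D 97 (2018) 092006, arXiv:1802.03158.

[4] CMS Collaboration, JHEP 10 (2023) 046, arXiv:2307.16216.

[5] ATLAS Collaboration, JHEP 04 (2026) 150, arXiv:2511.21240.

[6] J. S. Kim, M. E. Krauss, V. Martín-Lozano, arXiv:1705.06497; J. S. Kim, S. Pokorski, K. Rolbiecki, K. Sakurai, arXiv:1905.05648.

[7] GAMBIT Collaboration, arXiv:2609.12914; see also arXiv:2303.09082.

[8] H. E. Haber, G. L. Kane, Phys. Rep. 117 (1985) 75.

[9] P. Meade, M. Reece, D. Shih, arXiv:0911.4130; J. T. Ruderman, D. Shih, arXiv:1103.6083.

[10] A. B. Balantekin, A. de Gouvêa, B. Kayser, Phys. Lett. B 789 (2019) 488.

[11] K. Agashe, R. Franceschini, D. Kim, arXiv:1209.0772.

[12] A. W. Marshall, I. Olkin, B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. (Springer, 2011).

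[13] B. Fuks, M. Klasen, D. R. Lamprea, M. Rothering, JHEP 10 (2012) 081; Eur. Phys. J. C 73 (2013) 2480. We use rounded values of the tables of the LHC SUSY Cross Section Working Group. For an update see J. Fiaschi, B. Fuks, M. Klasen, A. Neuwirth, arXiv:2304.11915.

[14] S. Kraml et al., arXiv:1312.4175.
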